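\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the uniform error bounds for an accelerated gamma-type approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Sang\"uesa's uniform error bounds for the Richardson extrapolation of a gamma-type operator arising in Laplace inversion. We derive them from a single integration by parts formula, applied twice, with no use of the digamma function. The hypotheses are unchanged, and the constant $9/16$ is lowered to $3/8$. We also give a short derivation of the bounds for gamma distributions and their mixtures.

\medskip\noindent
\textit{Keywords:} gamma distribution; Laplace transform; Richardson extrapolation; Stein identity; uniform distance.
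\end{abstract}

\section{Introduction}

The law of a random sum is often known only through its Laplace--Stieltjes transform, which must then be inverted numerically. If $X\geq0$ has distribution function $F$ and transform $\phi_X(t)=Ee^{-tX}$, a classical formula (\cite{feller}, page 233) approximates $F(x)$, for large $t$, by
\begin{equation}\label{inversion}
\sum_{0\leq j\leq tx}\frac{(-t)^j}{j!}\phi_X^{(j)}(t).
\end{equation}
Even for smooth $F$, the error is in general of order $1/t$.

Sang\"uesa \cite{san} combined (\ref{inversion}) with Richardson extrapolation and linear interpolation, and obtained explicit bounds of order $1/t^2$ on the whole half-line (\cite{san}, Theorems 3.1 and 3.2). These were applied to mixtures of Erlang distributions in \cite{san} and to defective renewal equations in \cite{renewal}. Her proof, which is the only one we know of, starts from a Taylor expansion with a fourth-order remainder. This remainder is compared with that of the test function $\frac{x^2}{2}(\frac32-\log x)$. The image of the test function is then computed in terms of the digamma function and estimated with inequalities taken from \cite{alzer} and \cite{qi}. Expansions of arbitrary order are available for related operators (see \cite{volkov} and its references), but the estimates in \cite{volkov} hold on compact sets and have unspecified constants.

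Our purpose is to prove the two theorems of \cite{san} by a direct argument which needs none of these steps. In Section \ref{sec2}, we show that the error of the gamma-type operator at $x$ is given exactly by the same operator, applied to another function, at $x+1/t$. In Section \ref{sec3}, we use this identity twice to obtain the error bounds. Section \ref{sec4}, which is not needed for the two theorems, recovers the application to gamma distributions and their mixtures.

\section{The approximation and its remainder}\label{sec2}

We follow the notation of \cite{san}. Let $S(0)=0$ and, for $p>0$, let $S(p)$ have the gamma density $f_p(y):=y^{p-1}e^{-y}/\Gamma(p)$, $y>0$. For $t>0$, let $I_tg$ be the piecewise linear interpolant of $g$ at the points $k/t$, $k=0,1,\dots$, and define
\[
L_tg(x):=Eg\Bigl(\frac{S(tx)}{t}\Bigr),\qquad
L_t^{[2]}g:=2L_{2t}g-L_tg,\qquad
M_t^{[2]}g:=I_tL_t^{[2]}g.
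\]
The sum (\ref{inversion}) at $x=k/t$ equals $L_tF((k+1)/t)$, so $M_t^{[2]}F$ can be computed from $\phi_X$.

Write $\|g\|:=\sup_{x>0}|g(x)|$. The classes of functions under consideration are
\begin{align*}
\mathcal D&:=\{g\in C([0,\infty))\cap C^4((0,\infty)):\ \|x^2g^{iv}(x)\|<\infty\},\\
\mathcal D_1&:=\{g\in\mathcal D:\ \|g''\|<\infty\}.
\end{align*}
As in \cite{renewal}, no differentiability is assumed at the origin. Each $g\in\mathcal D$ is bounded by a polynomial, since $g^{iv}$ is bounded on $[1,\infty)$. Hence $L_tg$ is well defined.

For $x>0$, the density of $S(tx)/t$ is $\rho_x(y):=t^{tx}y^{tx-1}e^{-ty}/\Gamma(tx)$. It satisfies
\begin{equation}\label{density}
(y\rho_x(y))'=-t(y-x)\rho_x(y),\qquad y\rho_x(y)=x\rho_{x+1/t}(y).
\end{equation}
Both relations are classical. The first gives Stein's identity for the gamma law (see \cite{dz,luk}), and the second describes its size-biased version. The next lemma is Stein's identity applied to a difference quotient; for earlier probabilistic forms of Taylor remainders, see \cite{al}. Call $g$ \emph{regular} if $g$, $g'$ and $g''$ are continuous on the closed half-line $[0,\infty)$ and are bounded by a polynomial. For such $g$, put
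\begin{equation}\label{T}
T_xg(y):=\int_0^1 s\,g''\bigl((1-s)x+sy\bigr)\,ds,\qquad y\geq0.
\end{equation}
Note that $T_xg$ does not depend on $t$.

\begin{lemma}\label{identity}
Let $g$ be regular, let $x,t>0$ and let $Y=S(tx)/t$. Then
\[
L_tg(x)-g(x)=\frac1t\,E\bigl[Y\,T_xg(Y)\bigr]=\frac xt\,L_t(T_xg)\Bigl(x+\frac1t\Bigr).
\]
\end{lemma}

\begin{proof}
Let $q(y):=\int_0^1g'((1-s)x+sy)\,ds$, so that $g(y)-g(x)=(y-x)q(y)$ and $q'=T_xg$. By the first relation in (\ref{density}),
\[
L_tg(x)-g(x)=-\frac1t\int_0^\infty q(y)\,(y\rho_x(y))'\,dy
=\frac1t\int_0^\infty T_xg(y)\,y\rho_x(y)\,dy.
\]
There are no boundary terms, as $y\rho_x(y)$ vanishes at $0$ and decays exponentially. This is the first equality. The other follows from the second relation in (\ref{density}).
\end{proof}

\section{Error bounds}\label{sec3}

The following two results are Theorems 3.1 and 3.2 of \cite{san}, with $3/8$ in place of $9/16$.

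\begin{theorem}\label{main}
For $g\in\mathcal D$, $t>0$ and $x\geq0$,
\[
\bigl|L_t^{[2]}g(x)-g(x)\bigr|\leq\frac{1}{6t^2}\|yg'''(y)\|+\frac{3}{8t^2}\|y^2g^{iv}(y)\|.
\]
\end{theorem}

\begin{proof}
Put $A:=\|yg'''(y)\|$ and $K:=\|y^2g^{iv}(y)\|$. There is nothing to prove unless $A<\infty$ and $x>0$. We may assume that $g$ has four continuous derivatives up to the origin. Indeed, passing to $g(\cdot+\varepsilon)$ increases neither $A$ nor $K$, and we can then let $\varepsilon\downarrow0$ by dominated convergence. Now $g^{iv}$ is bounded, so both $g$ and $h:=T_xg$ are regular.

The point $z=(1-s)x+sy$ in (\ref{T}) satisfies $z\geq sy$, and also $z\geq x$ when $y\geq x$. Differentiating under the integral sign, we get
\begin{align}
|h'(y)|&\leq A\int_0^1\frac{s^2}{z}\,ds\leq\frac{A}{3x},\qquad y\geq x,\label{h1}\\
|h''(y)|&\leq K\int_0^1\frac{s^3}{z^2}\,ds\leq\frac{K}{2y^2},\qquad y>0.\label{h2}
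\end{align}

Let $m:=x+1/t$, $Y:=S(tm)/t$ and $R_t:=L_th(m)-h(m)$. The second relation in (\ref{density}) gives $EY=m$ and $E(1/Y)=1/x$. Applying Lemma \ref{identity} to $h$ at the point $m$, and then using (\ref{h2}) and the convexity of $u\mapsto u^{-2}$, we obtain
\begin{equation}\label{R}
\begin{split}
|R_t|&\leq\frac{K}{2t}\int_0^1s\,E\frac{Y}{((1-s)m+sY)^2}\,ds
\leq\frac{K}{2t}\int_0^1s\,E\Bigl(\frac{(1-s)Y}{m^2}+\frac sY\Bigr)ds\\
&=\frac{K}{2t}\int_0^1s\Bigl(\frac{1-s}{m}+\frac sx\Bigr)ds\leq\frac{K}{4tx}.
\end{split}
\end{equation}

Applied to $g$ at the point $x$, the lemma reads $L_tg(x)-g(x)=\frac xt\,(h(x+1/t)+R_t)$. This identity and (\ref{R}) hold for every $t>0$, with the same $h$. Therefore, by (\ref{h1}) and (\ref{R}),
\begin{align*}
\bigl|L_t^{[2]}g(x)-g(x)\bigr|
&=\frac xt\,\Bigl|h\Bigl(x+\frac1{2t}\Bigr)-h\Bigl(x+\frac1t\Bigr)+R_{2t}-R_t\Bigr|\\
&\leq\frac xt\Bigl(\frac{A}{6tx}+\frac{K}{8tx}+\frac{K}{4tx}\Bigr)
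=\frac{A}{6t^2}+\frac{3K}{8t^2}.\qedhere
\end{align*}
\end{proof}

To pass to $M_t^{[2]}$, we add the usual error of linear interpolation, as is done in \cite{san}.

\begin{theorem}\label{total}
For $g\in\mathcal D_1$ and $t>0$,
\[
\bigl\|M_t^{[2]}g-g\bigr\|\leq\frac{1}{8t^2}\|g''\|+\frac{1}{6t^2}\|xg'''(x)\|+\frac{3}{8t^2}\|x^2g^{iv}(x)\|.
\]
\end{theorem}

\begin{proof}
Write $M_t^{[2]}g-g=I_t(L_t^{[2]}g-g)+(I_tg-g)$. The values of the first term are convex combinations of values of $L_t^{[2]}g-g$, so Theorem \ref{main} bounds them. Between consecutive nodes $a<b$, the two functions
\[
\pm\bigl(I_tg(y)-g(y)\bigr)-\tfrac12\|g''\|(y-a)(b-y)
\]
are convex and vanish at $a$ and $b$. They are thus non-positive, whence $\|I_tg-g\|\leq\|g''\|/(8t^2)$.
\end{proof}

\begin{remark}\label{finite}
As observed in \cite{san}, the last bound is finite. If $g\in\mathcal D_1$, then $g^{iv}$ is integrable at infinity, so $g'''$ has a limit there. The limit is $0$ because $g''$ is bounded. Hence $g'''(x)=-\int_x^\infty g^{iv}(y)\,dy$, and $\|xg'''(x)\|\leq\|x^2g^{iv}(x)\|$.
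\end{remark}

\section{Application to gamma distributions and their mixtures}\label{sec4}

To apply Theorem \ref{total} to mixtures, one needs bounds on the derivatives of $f_p$ which do not depend on $p$. In \cite{san}, they are found by locating extrema and studying their monotonicity in $p$. Fourier inversion is a quicker route.

\begin{lemma}\label{gamma}
If $p=1$ or $p\geq2$, then $\|f_p'\|\leq1$ and $\|x^2f_p'''(x)\|\leq7/\pi$.
\end{lemma}

\begin{proof}
For $p=1$, the two norms are $1$ and $4e^{-2}$. Let $p\geq2$. Extended by zero to the negative axis, $f_2(x)=xe^{-x}$ is $1$-Lipschitz. The same is then true of $f_p(x)=Ef_2(x-S(p-2))$, which proves the first bound.

The function $x^2f_p'''(x)$ is continuous and integrable on $(0,\infty)$. Let $\lambda=i\omega$, with $\omega$ real. We integrate by parts three times; the boundary terms are $O(x^{p-1})$ at the origin and so vanish. This gives
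\begin{align*}
\int_0^\infty e^{-\lambda x}x^2f_p'''(x)\,dx
&=\int_0^\infty(6\lambda-6\lambda^2x+\lambda^3x^2)e^{-\lambda x}f_p(x)\,dx\\
&=\frac{\lambda\bigl(6-6(p-2)\lambda+(p-2)(p-3)\lambda^2\bigr)}{(1+\lambda)^{p+2}}.
\end{align*}
The right-hand side is integrable in $\omega$. If $W$ has density $p\omega(1+\omega^2)^{-p/2-1}$, $\omega>0$, then Fourier inversion yields
\[
\|x^2f_p'''(x)\|\leq\frac{1}{\pi p}\,E\bigl[6+6(p-2)W+(p-2)|p-3|W^2\bigr].
\]
For $p=2$, this bound is $3/\pi$. For $p>2$, we have $E(1+W^2)=p/(p-2)$. Hence $(p-2)EW^2=2$ and $(p-2)EW\leq\sqrt{2(p-2)}\leq p/2$. The bound is therefore at most $(6+3p+2|p-3|)/(\pi p)\leq7/\pi$.
\end{proof}

Let $F_p$ denote the distribution function with density $f_p$.

\begin{corollary}
Let $F(x)=w_0+\sum_{j\geq1}w_jF_{p_j}(a_jx)$, $x\geq0$, where the weights $w_j\geq0$ add up to $1$, $a_j>0$ and $p_j\in\{1\}\cup[2,\infty)$. Then, for $t>0$,
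\[
\bigl\|M_t^{[2]}F-F\bigr\|\leq\frac{4}{3t^2}\sum_{j\geq1}w_ja_j^2.
\]
\end{corollary}

\begin{proof}
Consider a single component $g(x)=F_p(ax)$. Lemma \ref{gamma} gives $\|g''\|\leq a^2$ and $\|x^2g^{iv}(x)\|\leq7a^2/\pi$. By Theorem \ref{total} and Remark \ref{finite},
\[
\bigl\|M_t^{[2]}g-g\bigr\|\leq\Bigl(\frac18+\frac{13}{24}\cdot\frac7\pi\Bigr)\frac{a^2}{t^2}\leq\frac{4a^2}{3t^2}.
\]
The operator $M_t^{[2]}$ is linear, fixes constants and is bounded in the sup-norm. Since the series defining $F$ converges uniformly, we can sum over the components.
\end{proof}

This contains Corollary 4.1 and Proposition 5.2 of \cite{san}, where the constant is $\frac{17}{12}+\frac{27}{16e}\approx2.04$. The bounds in \cite{san} for random sums and phase-type distributions come from writing those laws as mixtures of Erlang distributions, so they also hold with the constant $4/3$.

\end{document}
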